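\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\Lm{\Lambda}
\def\hb{\hfill$\square$}

\title{A short proof of the existence of two closed geodesics\\ on a Finsler 2-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Bangert and Long proved that a Finsler metric on $S^2$, reversible or not, has at least two distinct prime closed geodesics. We give a short proof which uses only classical Morse theory and the oscillation theory of Hill's equation.}
\end{abstract}

\section{Introduction}

A Riemannian 2-sphere carries infinitely many closed geodesics, by the work of J.~Franks \cite{Fra} and V.~Bangert \cite{Ban2}. This fails for Finsler metrics: A.~Katok \cite{Kat} found irreversible ones with only two, see also \cite{Zil}. The question whether there can be fewer goes back to D.~V.~Anosov \cite{Ano}. It was settled by V.~Bangert and Y.~Long \cite{BL}, and we give a simpler proof of their result.

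\medskip
{\bf Theorem 1.1.} {\it Every Finsler metric on $S^2$ has at least two distinct prime closed geodesics.}
\medskip

Finsler metrics are smooth off the zero section and strongly convex, as in \cite{BCS}. No reversibility, nondegeneracy or curvature condition is imposed.

The proof in \cite{BL} distinguishes nine normal forms of the linearized Poincar\'e map. It relies on Long's index iteration formulae, on two theorems of N.~Hingston \cite{Hin2,Hin3}, and on the mean index identity of H.-B.~Rademacher \cite{Rad2}. The hardest case also needs an analysis of connecting homomorphisms. The theorem also follows from the existence of two Reeb orbits on closed contact 3-manifolds, proved by D.~Cristofaro-Gardiner and M.~Hutchings \cite{CGH} with embedded contact homology. The recent account \cite{Hut} simplifies that argument, but still rests on holomorphic curves and a Weyl law.

Closest to the present paper is the proof by V.~Ginzburg and Y.~G\"oren \cite{GG}. Their method combines a formula for the mean Euler characteristic in contact homology with the theorem of \cite{GHHM} on symplectically degenerate maxima, a contact analogue of \cite{Hin2}. We keep this plan of first excluding a degenerate maximum and then counting, but we prove both steps directly and quote none of the results just listed.

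The simplification comes from working throughout with one elementary function, the length of a polygon whose vertices slide on fixed transversals to the geodesic. Polygons are concatenated by writing their coordinates one after another, and the case of Hingston's theorem that we need reduces to the single inequality (\ref{key}). The idea behind it, to concatenate many loops and then move the base points of only some of them, is Hingston's \cite{Hin2} and has its origin in \cite{Ban1}; see \cite{AM,DMMS} for detailed treatments. The iteration argument in Section 4 is that of D.~Gromoll and W.~Meyer \cite{GM2}, with orientations handled as in \cite{Rad2,BL}. The final count is an elementary relative of Rademacher's identity \cite{Rad1,Rad2}.

\section{Outline of the proof}

Let $S^1=\R/\Z$. The iterates of a closed geodesic $c:S^1\to S^2$ are the loops $c^k(u)=c(ku)$. A closed geodesic is {\it prime} if it is not a proper iterate, and two prime ones are {\it distinct} if they do not differ by a translation of the parameter. At least one exists, by the Lyusternik--Fet theorem \cite{LF,Mer}. After rescaling the metric $F$, we therefore have to refute the following assumption, which is in force from now on.

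\medskip
{\bf (F)} {\it There is exactly one prime closed geodesic $c$, and its length is $1$.}
\medskip

The Jacobi equation along $c$ has a rotation number $\rho$, and $c^k$ contributes to the equivariant homology of the loop space only in degrees $q$ with $|q-2k\rho|\le1$. When $k\rho$ is a positive integer, we show that the top degree $2k\rho+1$ does not occur. It follows that the Morse numbers of degree at most $2j$ come precisely from the iterates with $k\rho\le j$. Their alternating sum $X_j$ is then the integer part of $j/\rho$ if $\rho$ is irrational, and is linear along the multiples of the numerator of $\rho$ otherwise. Neither behaviour is compatible with the Morse inequalities, which say that $2j-X_j$ is positive and bounded.

Section 3 states the classical results that we quote. Section 4 describes the contributions of the iterates, Section 5 excludes the top degree, and Section 6 contains the count.

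Homology is singular homology with coefficients in $\Q$, and $H^{S^1}_*$ is the homology of the Borel construction. We write $[a]$ for the integer part of $a$, and $\N=\{1,2,\ldots\}$.

\section{Classical results}

\subsection{The Morse inequalities}

Let $\Lm$ be the space of $H^1$-loops in $S^2$, with $S^1$ acting by translation of the parameter, and let $\Lm^0$ be the set of constant loops. The energy $E(\gamma)=\int_0^1F(\dot\gamma)^2\,du$ is invariant, has a locally Lipschitz differential, and satisfies the Palais--Smale condition \cite{Mer}. By (F), its nonconstant critical points form the circles $S^1\cdot c^k$, at the levels $k^2$. Put
$$ \Lm_k=\{E<k^2\},\qquad C_*(k)=H^{S^1}_*(\Lm_{k+1},\Lm_k),\qquad M_q=\sum_{k\ge1}\dim C_q(k). $$
The deformation lemmas of Morse theory \cite{Cha,Hin1,Rad2} show that $H^{S^1}_*(\Lm_1,\Lm^0)=0$ and that inclusion induces an isomorphism
\begin{equation}\label{def}
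H_*^{S^1}(\Lm_k\cup S^1\cdot c^k,\Lm_k)\cong C_*(k).
\end{equation}
The Betti numbers $b_q=\dim H_q^{S^1}(\Lm,\Lm^0)$ are known from the round metric \cite{Hin1,Rad1}:
$$ b_1=1,\qquad b_3=b_5=b_7=\cdots=2,\qquad b_q=0\ \mbox{ for even } q. $$
We have $M_q\ge b_q$. If all $M_q$ are finite, the strong Morse inequalities in degrees $2j$ and $2j+1$ read
\begin{equation}\label{morse}
2j+1-M_{2j+1}\ \le\ X_j\ \le\ 2j-1,\qquad X_j:=\sum_{q\le 2j}(-1)^{q+1}M_q,\qquad j\in\N.
\end{equation}

\subsection{Hill's equation}

Let $g$ be the fundamental tensor of $F$, and let $e(t)$ be a $g_{\dot c}$-unit normal field along $c$. It is 1-periodic because $S^2$ is orientable. The second variation of the length of $c^k$ in a direction with normal component $ye$ is
\begin{equation}\label{form}
\int_0^k(\dot y^2-\kappa y^2)\,dt,
\end{equation}
where $\kappa(t)$ is the flag curvature along $c$, see \cite{BCS}. Let $i_k$ and $\nu_k$ be the index and nullity of this form on $k$-periodic functions.

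For $\lambda\in\R$, let $\rho(\lambda)$ be half the mean number of zeros per unit time of a nonzero real solution of $-\ddot y-\kappa y=\lambda y$. The oscillation theorem \cite[Chapter 8]{CL}, \cite{JM} says that $\rho(\lambda)$ is nondecreasing, and that the $k$-periodic eigenvalues $\lambda_0<\lambda_1\le\lambda_2<\lambda_3\le\lambda_4<\cdots$ satisfy
$$ \{\lambda\in\R\mid k\rho(\lambda)=j\}=[\lambda_{2j-1},\lambda_{2j}],\qquad j=0,1,2,\ldots, $$
where the interval for $j=0$ is $(-\infty,\lambda_0]$. We set $\rho=\rho(0)\ge0$.

\medskip
{\bf Lemma 3.1.} {\it {\rm(i)} If $k\rho\notin\Z$, then $i_k=2[k\rho]+1$ and $\nu_k=0$.

{\rm(ii)} If $k\rho\in\Z$, then $2k\rho-1\le i_k\le i_k+\nu_k\le2k\rho+1$. The numbers $i_k-2k\rho$ and $\nu_k$ are the same for all such $k$.}

\medskip
{\bf Proof.} The numbers $i_k$ and $\nu_k$ count the negative and the zero eigenvalues. Put $j=[k\rho]$. In case (i) we have $\lambda_{2j}<0<\lambda_{2j+1}$. In case (ii), $0$ lies in $[\lambda_{2j-1},\lambda_{2j}]$. This interval is $\{\lambda\mid\rho(\lambda)=\rho\}$, so it does not depend on $k$. \hb

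\subsection{Isolated critical points}

Let $f$ be smooth near the origin of a Euclidean space, with $f(0)=0$. Suppose that $0$ is an isolated critical point, of index $i$ and nullity $\nu$, and put
$$ K_*(f)=H_*(\{f<0\}\cup\{0\},\{f<0\}). $$
By excision this depends only on the germ of $f$. We use two facts from \cite{GM1,GM2}; see also \cite[Section I.5]{Cha}.

\begin{itemize}
\item[(a)] Let a finite group $G$ act orthogonally and preserve $f$. Let $V\oplus V'$ be an invariant splitting of the space which is orthogonal for the Hessian, and suppose that the Hessian is nondegenerate of index $d$ on $V'$. Let $v'=\phi(v)$ be the local solution of $\partial_{v'}f(v,v')=0$, and put $f_0(v)=f(v,\phi(v))$. In suitable equivariant coordinates, $f$ is the sum of $f_0(v)$ and the Hessian form on $V'$. Moreover $K_{q+d}(f)\cong K_q(f_0)\otimes\Q$ as $G$-modules, where $G$ acts on $\Q$ by its determinant on the negative eigenspace in $V'$.
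\item[(b)] $K_*(f)$ has finite dimension and vanishes outside the degrees $i,\ldots,i+\nu$. If $K_{i+\nu}(f)\ne0$ and $V$ is the kernel of the Hessian, then $f_0$ has a strict local maximum at $0$.
\end{itemize}

A {\it cap} for $f$ is a smoothly embedded disc $W$ of dimension $i+\nu$, with $0$ in its interior, such that $f<0$ on $W\setminus\{0\}$. The next observation is also used in \cite{Hin2,AM}.

\medskip
{\bf Lemma 3.2.} {\it If $K_{i+\nu}(f)\ne0$, then $f$ has a cap. Every cap generates $K_{i+\nu}(f)$.}

\medskip
{\bf Proof.} Use (a) to write $f=|x_+|^2-|x_-|^2+f_0(v)$, with $v$ in the kernel, and let $Z=\{x_+=0\}$. If $K_{i+\nu}(f)\neq0$, a small disc in $Z$ is a cap by (b).

Now let $W$ be any cap. Shrinking $x_+$ to zero deforms a neighborhood of $0$ into $Z$ without raising $f$. The Hessian is nonpositive on $T_0W$, so the resulting projection $W\to Z$ is a local diffeomorphism at $0$. Hence $f<0$ on a punctured neighborhood of $0$ in $Z$, and $W$ projects to a generator of $H_{i+\nu}(Z,Z\setminus\{0\})=K_{i+\nu}(f)$. \hb

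\section{Critical modules of the iterates}

Using the exponential map of an auxiliary Riemannian metric, we introduce coordinates along $c$ by $(t,y)\mapsto\exp_{c(t)}(ye(t))$. This is a local diffeomorphism on a thin strip about the $t$-axis. Self-intersections of $c$ do no harm, since a loop near $c^k$ has a unique lift $(t(u),y(u))$ near $(ku,0)$.

Fix $N\in\N$ so large that $1/N$ is much smaller than the injectivity radius of $F$, and then fix a small $r_0>0$. For $|y|,|y'|\le r_0$, the minimal geodesic from $(l/N,y)$ to $((l+1)/N,y')$ stays in the strip, and its length is a smooth function $1/N+h_l(y,y')$. Here $h_{l+N}=h_l$. For each $k\in\N$ we define
$$ S_k(y)=\sum_{l\in\Z/kN\Z}h_l(y_l,y_{l+1}),\qquad y=(y_l)\in Y_k:=[-r_0,r_0]^{kN}. $$
Neither $N$ nor $r_0$ depends on $k$. The group $\Z_k$ acts on $Y_k$ by shifting the indices by $N$, and it preserves $S_k$.

Let $\gamma_y\in\Lm$ be the closed geodesic polygon with vertices $(l/N,y_l)$, traversed at constant speed. Translating the parameter by $\theta$ adds $k\theta$ to the integral below, so we can fix the parametrization by requiring
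\begin{equation}\label{slice}
\int_0^1(t(u)-ku)\,du=0.
\end{equation}
The map $y\mapsto\gamma_y$ is then continuous and equivariant for $\Z_k\subset S^1$, and
\begin{equation}\label{energy}
\gamma_0=c^k,\qquad E(\gamma_y)=(k+S_k(y))^2.
\end{equation}

{\bf Lemma 4.1.} {\it The origin is an isolated critical point of $S_k$, of index $i_k$ and nullity $\nu_k$.}

\medskip
{\bf Proof.} By the first variation formula, $y$ is critical if and only if, at each vertex, the function $v\mapsto g_v(v,\partial_y)$ takes the same value on the incoming and the outgoing unit vector. On the circle $\{F=1\}$ this function has derivative $g_{\dot c}(e,e)=1$ at $\dot c$, so it is injective nearby. Thus a small $y$ is critical if and only if $\gamma_y$ is a closed geodesic. By (F) this means $y=0$.

The Hessian is the form (\ref{form}) restricted to Jacobi fields broken at the points $l/N$. Their orthogonal complement for this form consists of the functions vanishing at those points, and there the form is positive definite. \hb

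\medskip
{\bf Proposition 4.2.} {\it The map $y\mapsto\gamma_y$, followed by the natural map from ordinary to equivariant homology, induces a surjection $K_*(S_k)\to C_*(k)$. It identifies $C_*(k)$ with the $\Z_k$-coinvariants of $K_*(S_k)$.}

\medskip
{\bf Proof.} Let $\Sigma$ be a small $\Z_k$-invariant neighborhood of $c^k$ among the loops satisfying (\ref{slice}), and let $\Sigma^-=\Sigma\cap\Lm_k$. Since $c$ is prime, every loop near $S^1\cdot c^k$ has a translate in $\Sigma$, unique up to $\Z_k$. So $S^1\times_{\Z_k}\Sigma$ is a neighborhood of this circle. By (\ref{def}), excision, and transfer for the free $\Z_k$-action on $\Sigma\times ES^1$, the module $C_*(k)$ is the space of coinvariants of $H_*(\Sigma^-\cup\{c^k\},\Sigma^-)$. It remains to see that $y\mapsto\gamma_y$ maps $K_*(S_k)$ isomorphically onto this last group. Both groups are unchanged when the neighborhoods shrink, so it suffices to find a homotopy inverse near $c^k$.

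To {\it shorten} a loop along a fine subdivision $(u_l)$ is to apply Birkhoff's homotopy: at time $s\in[0,1]$, the arc over each interval $[u_l,u_l+s(u_{l+1}-u_l)]$ is replaced by the minimal geodesic with the same ends. This raises neither length nor energy. We deform a loop $\gamma$ near $c^k$ in three stages.

\begin{itemize}
\item[1.] Shorten $\gamma$ along $u_l=l/kN$. The edges of the resulting polygon are $C^1$-close to those of $c^k$, so $\dot t>0$. The polygon therefore crosses each line $t=l/N$ once, at a time $\tau_l$ and a height $\pi(\gamma)_l$ which depend continuously on $\gamma$.
\item[2.] Shorten along $(\tau_l)$. This gives a polygon with vertices $(l/N,\pi(\gamma)_l)$. Let $d_l$ be its edge lengths.
\item[3.] Move the times $\tau_l$ linearly to the vertex times of $\gamma_{\pi(\gamma)}$. The energy $\sum d_l^2/(\tau_{l+1}-\tau_l)$ is convex in the times and minimal at constant speed, so it does not increase.
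\end{itemize}

Translate the parameter at each moment to restore (\ref{slice}). We obtain a homotopy in $\Sigma$ from $\gamma$ to $\gamma_{\pi(\gamma)}$ which fixes $c^k$ and does not raise $E$. In particular $\pi(c^k)=0$, and $S_k(\pi(\gamma))<0$ for $\gamma\in\Sigma^-$.

Conversely, if $\gamma=\gamma_y$ with $y$ small, then all loops in the first stage have $\dot t>0$. Their crossing heights give a path from $y$ to $\pi(\gamma_y)$, continuous in $y$ and constant for $y=0$. Since these loops are no longer than $\gamma_y$, we have $S_k\le S_k(y)$ along the path. Hence $\pi$ is the required homotopy inverse. \hb

\medskip
{\bf Proposition 4.3.} {\it {\rm(i)} If $k\rho\notin\Z$, then $C_*(k)$ is $\Q$ in degree $2[k\rho]+1$ and zero in all other degrees.

{\rm(ii)} If $k\rho\in\Z$, then $C_q(k)=0$ unless $q=2k\rho+\epsilon$ with $\epsilon\in\{-1,0,1\}$. For each $\epsilon$, the dimension of $C_{2k\rho+\epsilon}(k)$ is finite and the same for all such $k$.}

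\medskip
{\bf Proof.} In case (i) let $n=1$, and in case (ii) let $n$ be the least positive integer with $n\rho\in\Z$. In both cases $n$ divides $k$, and Lemma 3.1 shows that $\nu_k=\nu_n$ and that $d=i_k-i_n$ is even. We claim that $C_{q+d}(k)\cong C_q(n)$.

Let $V\subset\R^{kN}$ be the space of sequences of period $nN$, and let $V'=V^\perp$. On $V$ we have $S_k=(k/n)S_n$. By shift invariance, the gradient of $S_k$ at a point of $V$ lies in $V$. Hence the Hessian splits, it is nondegenerate of index $d$ on $V'$, and (a) applies with $\phi=0$. The shift by $N$ fixes no nonzero vector of $V'$. An orthogonal map of an even-dimensional space without the eigenvalue $1$ has determinant $1$. Thus $K_{q+d}(S_k)\cong K_q(S_n)$ as $\Z_k$-modules, and Proposition 4.2 gives the claim.

In case (i), $S_1$ is nondegenerate at $0$, so $C_*(1)=K_*(S_1)$ is $\Q$ in degree $i_1$. In case (ii) we have $d=2(k-n)\rho$, and the remaining assertions follow from (b) and Lemma 3.1. \hb

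\section{Vanishing in the top degree}

{\bf Proposition 5.1.} {\it If $j=n\rho$ is a positive integer, then $C_{2j+1}(n)=0$.}

\medskip
{\bf Proof.} Suppose otherwise. Then $K_{2j+1}(S_n)\neq0$, so $i_n+\nu_n=2j+1$ and $S_n$ has a cap. Some coordinate $y_l$ has nonzero differential on this cap at $0$. Moving the origin of $c$ by $l/N$, we may assume that $l=0$. A smaller cap is then parametrized by an embedding
$$ w:[-r_1,r_1]\times B\to Y_n,\qquad w(0,0)=0, $$
where $B\subset\R^{2j}$ is a closed ball about $0$ and the coordinate $y_0$ of $w(a,z)$ equals $a$. The function $f=S_n\circ w$ is negative except at $(0,0)$.

Let $m\in\N$ and $k=2mn$. We write each element of $Y_n$ as a block $(y_0,\ldots,y_{nN-1})$. For $z=(z_1,\ldots,z_{2m})\in B^{2m}$ we concatenate $2m$ blocks:
$$ \Psi(a,b,z)=\bigl(w(a,z_1),\ldots,w(a,z_m),\,w(b,z_{m+1}),\ldots,w(b,z_{2m})\bigr)\in Y_k. $$
Compare $S_k(\Psi)$ with the sum of the values of $S_n$ on the blocks. Only two terms differ, namely those for the last edges of blocks $m$ and $2m$, where an endpoint has moved between the heights $a$ and $b$. If $A$ is a Lipschitz constant for $h_{-1}$, it follows that
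\begin{equation}\label{key}
S_k(\Psi(a,b,z))\ \le\ \sum_{s=1}^{m}f(a,z_s)+\sum_{s=m+1}^{2m}f(b,z_s)+2A|a-b|.
\end{equation}
The last term does not grow with $m$. We now choose, in this order,
\begin{itemize}
\item $\eta>0$ such that $f\le-\eta$ on $[-r_1,r_1]\times\partial B$;
\item $r\in(0,r_1]$ such that $4Ar<\min\{\eta,1\}$;
\item $\delta>0$ such that $f\le-\delta$ on $\{-r,r\}\times B$;
\item $m$ such that $m\delta>4Ar$.
\end{itemize}
Let $T$ be the triangle $\{-r\le a\le b\le r\}$. By (\ref{key}), $S_k\circ\Psi<1$ on $T\times B^{2m}$. Moreover $S_k\circ\Psi<0$ if some $z_s$ lies in $\partial B$, if $a=-r$, or if $b=r$.

The only other face of $T\times B^{2m}$ is $\{a=b\}$. The map $\Psi$ embeds it as a disc $W$, and (\ref{key}) shows that $S_k<0$ on $W\setminus\{0\}$. By Lemma 3.1(ii),
$$ \dim W=4mj+1=2k\rho+1=i_k+\nu_k. $$
So $W$ is a cap for $S_k$. By Lemma 3.2 and Proposition 4.2, its image generates $C_{2k\rho+1}(k)$.

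On the other hand, the chain $\Psi|_{T\times B^{2m}}$ shows that $W$ is a boundary in the pair $(\{S_k<1\},\{S_k<0\})$. By (\ref{energy}), this pair is mapped into $(\Lm_{k+1},\Lm_k)$. Hence $C_{2k\rho+1}(k)=0$. Proposition 4.3(ii) now gives $C_{2j+1}(n)=0$, contrary to our supposition. \hb

\section{The count}

{\bf Proof of Theorem 1.1.} Assume (F). If $\rho=0$, Proposition 4.3 gives $M_3=0<b_3$, which is impossible. So $\rho>0$. By the same proposition, at most $1+1/\rho$ iterates contribute to any one degree, and their contributions have bounded dimension. Hence there is $M\in\N$ with $M_q\le M$ for all $q$, and (\ref{morse}) yields
\begin{equation}\label{bounds}
2j-M\ <\ X_j\ \le\ 2j-1\qquad\mbox{for all } j\in\N.
\end{equation}

By Propositions 4.3 and 5.1, $C_*(k)$ lies in degrees at most $2j$ if $k\rho\le j$, and in degrees at least $2j+1$ if $k\rho>j$. Therefore
$$ X_j=\sum_{k\le j/\rho}\chi_k,\qquad\mbox{where}\quad \chi_k=\sum_q(-1)^{q+1}\dim C_q(k). $$

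If $\rho$ is irrational, then every $\chi_k$ equals $1$, so $X_j=[j/\rho]$. Letting $j\to\infty$ in (\ref{bounds}) gives $\rho=1/2$, a contradiction.

If $\rho=p/n$ with $p,n\in\N$, then $\chi_{k+n}=\chi_k$ by Proposition 4.3. Hence
$$ X_{Mp}=MX_p\le M(2p-1)=2Mp-M, $$
which contradicts the left inequality in (\ref{bounds}). Thus (F) is false. \hb

\medskip
{\bf Remark 6.1.} In Katok's examples the two closed geodesics have rotation numbers $1/(1\pm\alpha)$, with $\alpha\in(0,1)$ irrational. The corresponding count gives $X_j=[j(1+\alpha)]+[j(1-\alpha)]=2j-1$. The deficit of $1$ required by (\ref{bounds}) is there the sum of two fractional parts, one from each geodesic.

\end{document}
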